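\documentclass[a4paper]{amsart}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=32mm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newcommand{\Ups}{\Upsilon}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\A{{\mathbb A}}
\newcommand\I{{\mathbb I}}

\title{Primc's three-row identities by a two-by-two determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
  We give a short proof of the three-row, level-two case of Primc's
  conjecture, first established by Bartholdi. The weights in the recurrence
  for Primc's partitions are the $2\times2$ minors of the matrix
  $(v^{-|x-y|})$, up to simple factors. Their generating function is
  therefore a $2\times2$ determinant, whose entries are given by one series
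  of Rogers--Selberg type. Jacobi's triple product, the only result we
  quote, turns the determinant into a product. The argument is the same at
  every level. We also shorten the proof of Bartholdi's theorem on
  holonomic certificates.
\end{abstract}
\maketitle

\begin{quote}
  \noindent\textit{Le seul v\'eritable voyage [\dots] ce ne serait pas
  d'aller vers de nouveaux paysages, mais d'avoir d'autres yeux}
  \hfill--- La Prisonni\`ere
\end{quote}

Primc's identities compare coloured partitions whose neighbouring
multiplicities are bounded with coloured partitions into prescribed residue
classes. For three rows, the bound measures the overlap of two intervals,
and overlaps are recorded by determinants. From this remark I derive in
Theorem~\ref{thm:A} a closed formula for the generating function, and in
Theorem~\ref{thm:B} the identities. Theorem~\ref{thm:C}, which is
independent of these, is the other main result of~\cite{Bartholdi}.

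\section{A teaser: overlapping intervals}\label{sec:teaser}
Fix a \emph{level} $k\ge0$. Consider partitions whose odd parts have one
colour and whose even parts have two, \emph{top} and \emph{bottom}. Let
$\mu_n$ be the multiplicity of $2n-1$, and let $\tau_n,\beta_n$ be those of
the top and bottom parts $2n$. A \emph{state} is a pair $(\tau,\beta)$ of
nonnegative integers with $\tau+\beta\le k$. Given an initial state
$(\tau_0,\beta_0)$, a partition is \emph{admissible} when
\begin{equation}\label{eq:local}
 \max(\tau_{n-1},\tau_n)+\mu_n+\max(\beta_{n-1},\beta_n)\le k
 \qquad(n\ge1).
\end{equation}

Put $K=k+1$, and draw the state $(\tau,\beta)$ as the interval
$[\tau,K-\beta]$. This identifies states with intervals $[x,y]$ with integer
ends $0\le x<y\le K$. Between consecutive states $(\tau,\beta)$ and
$(\tau',\beta')$, rule~\eqref{eq:local} allows exactly
\begin{equation}\label{eq:d}
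 d=\max\bigl(0,\;K-\max(\tau,\tau')-\max(\beta,\beta')\bigr)
\end{equation}
values of the odd multiplicity, and $d$ is the length of the overlap of the
two intervals. If the odd part has weight $v^2$, these values contribute
$(1-v^{2d})/(1-v^2)$. Up to a monomial, the numerator is a minor of the
matrix
\[
 N_{xy}=v^{K-|x-y|}\qquad(0\le x,y\le K).
\]
At level two, for instance,
\[
 N=\begin{pmatrix}v^3&v^2&v&1\\ v^2&v^3&v^2&v\\ v&v^2&v^3&v^2\\
 1&v&v^2&v^3\end{pmatrix}.
\]
The intervals $[0,3]$ and $[1,3]$ overlap in length $2$, and
$N_{03}N_{31}-N_{01}N_{33}=v(1-v^4)$. The intervals $[0,1]$ and $[2,3]$ are
disjoint, and $N_{03}N_{12}-N_{02}N_{13}=0$. So we need only solve a
recurrence with matrix $N$, for one endpoint at a time, and then take a
determinant.

\section{Main results}
We write $(a;q)_n=\prod_{0\le j<n}(1-aq^j)$ for $0\le n\le\infty$, and
$(a_1,\dots,a_t;q)_n=\prod_i(a_i;q)_n$. Let $F_{\tau,\beta}(v)\in\Z[[q,v]]$
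count the admissible partitions with initial state $(\tau,\beta)$, the empty
one included, a part $h$ having weight $v^2q^{h-1}$. At $v=q^{1/2}$ it
counts them by size. For $0\le x\le K$, put $x_j=x$ if $j$ is even and
$x_j=K-x$ if $j$ is odd, and define in $\Z[[q,v]]$
\begin{equation}\label{eq:P}
 P_x(v)=\sum_{j\ge0}c_j(v)\,(vq^j)^{x_j},\qquad
 c_j(v)=\frac{v^{Kj}\,q^{(K+1)j(j-1)/2+j}}{(q;q)_j\,(v^2q^j;q)_\infty}.
\end{equation}

\begin{maintheorem}\label{thm:A}
At every level, and for every state $(\tau,\beta)$,
\[
 F_{\tau,\beta}(v)=(v^2;q^2)_\infty\,v^{-\tau-\beta}
 \bigl(P_\tau(v)P_\beta(v)-P_{K-\tau}(v)P_{K-\beta}(v)\bigr).
\]
\end{maintheorem}

The proof, in~\S\ref{sec:det}, needs only finite geometric sums.

\subsection*{Primc's identities}
For nonnegative integers $k_0,k_1,k_2$ with sum $k$, let
$\Pi_{k_0,k_1,k_2}(q)$ count by size the admissible partitions with
$\tau_0=k_2$ and $\beta_0=k_0$.

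\begin{maintheorem}\label{thm:B}
With $M=2k+4$,
\begin{equation}\label{eq:product}
 \Pi_{k_0,k_1,k_2}(q)=
 \frac{(q^{k_1+1},q^{M-k_1-1},q^M;q^M)_\infty\,
       (q^{k_1+2k_2+2},q^{k_1+2k_0+2},q^M;q^M)_\infty}
      {(q;q)_\infty\,(q^2;q^2)_\infty}.
\end{equation}
In particular, for $k=2$, the admissible partitions of any integer are
equinumerous with its coloured partitions into parts from the following
classes modulo~$8$, with no restriction on multiplicities:
\[
\begin{array}{c|c|c}
 (k_0,k_1,k_2)&\text{one colour}&\text{two colours}\\\hline
 (2,0,0),\ (0,0,2)&2,3,5,6&4\\
 (1,1,0),\ (0,1,1)&1,2,6,7&4\\
 (1,0,1)&3,5&2,6\\
 (0,2,0)&1,7&2,6
\end{array}
\]
\end{maintheorem}

Primc conjectured periodic products for all arrays of odd
width~\cite[Conjecture~2.1]{Primc}, and Kanade, Russell, Tsuchioka and
Warnaar made them explicit~\cite[Conjecture~4.2]{KRTW}. Level one follows
from work of Jing, Misra and Savage~\cite{JMS}. The table is Bartholdi's
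theorem~\cite[Theorem~B]{Bartholdi}. He factors a four-state system, guided
by a quadratic invariant, and solves the factors with two telescoping
certificates found by computer. He concludes with the G\"ollnitz--Gordon
identities and two theta dissections.

Yao~\cite[\S6]{Yao} has since proved the conjecture for all widths and
levels, so~\eqref{eq:product} is not new. Her central construction is a
change of basis between a transfer system for multisets of intervals and
minors of a moment matrix, which comes from Stembridge's bounded
Hall--Littlewood identity. Ding~\cite{Ding} treats the two extreme
boundaries by a periodic RSK correspondence and known evaluations of
Hall--Littlewood sums. Ding and Sun~\cite{DingSun} expand the
products~\eqref{eq:product} as multiple sums.

What is offered here is a shorter route for three rows. The entries of the
transfer matrix are minors from the outset, so no change of basis is needed.
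Neither are symmetric functions, insertion algorithms, computer searches or
other partition identities.

The ingredients have the following sources. The recurrence~\eqref{eq:rec}
and the variable $v$ appear, at level two, in~\cite{Bartholdi}, and
Theorem~\ref{thm:A} plays the role of the factorization found there. Solving
a transfer system through minors and the Cauchy--Binet formula is also Yao's
strategy; I do not claim that Theorem~\ref{thm:A} could not be extracted
from her determinants. Up to a scalar, $N$ is the Kac--Murdock--Szeg\H o
matrix~\cite{KMS}, and the minors of such ``single-pair'' matrices are
classical~\cite{GK}. The series~\eqref{eq:P} is modelled on those of Rogers,
Ramanujan and Selberg~\cite{RR,Selberg}, see~\cite[Chapter~7]{Andrews}. The
last change of summation indices in~\S\ref{sec:identities} is standard, and
occurs in both~\cite{Bartholdi} and~\cite{DingSun}.

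\subsection*{Holonomic certificates}
We recall the setting of~\cite{Bartholdi}. Let
$\A=\Q[q]\langle U,R\rangle/(RU-qUR)$, let $\widehat\A$ be its $q$-adic
completion, and let $\nu$ be the $q$-adic valuation. The \emph{symbol} of
$g=\sum g_{i,j}U^iR^j\in\widehat\A$ is $\sum g_{i,j}x^iR^j\in\Q[x,R][[q]]$,
and $\varepsilon(g)=\sum g_{i,j}$. On series in $x,R$, let $\Ups$ be the
substitution $R\mapsto qR$ and $\Xi$ the substitution $x\mapsto qx$. A
series is \emph{holonomic} if its shifts under these span a
finite-dimensional space over $\Q(q,x,R)$, or over $\Q(q,R)$ for a series in
$R$ alone.

The \emph{path series} of a finite weighted automaton on the letters $R,U$
is the weighted sum of the labels of its accepting paths. A
\emph{normalized realization} of dimension $s$ of $S\in\widehat\A$ is a
system $w\mathsf Q=r$, $S=we$, for a row $w\in\widehat\A^{s}$. Here the
entries of $\mathsf Q,r,e$ are polynomials in $U,R$ over $\Q(q)$ that are
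regular at $q=0$, and $\mathsf Q\equiv\I\pmod q$.

\begin{maintheorem}[{Bartholdi~\cite[Theorem~A]{Bartholdi}}]\label{thm:C}
Take two finite automata, with weights in $\Q(q)$ regular at $q=0$, that
accept only words in $R\{R,U\}^*U$. Let $H_1,H_2$ be their path series, and
let $S=H_1-H_2$ have symbol $D$ and a normalized realization of
dimension~$s$. Define
\[
 a=\sum a_{i,j}x^iR^j=\frac{D(x,R)-D(1,R)}{1-x},\qquad
 b=\sum b_nR^n=\frac{D(1,R)}{1-R}.
\]
\begin{enumerate}
\item There are explicit square inhomogeneous linear $q$-difference systems,
  of sizes $2s+1$ and $s+1$, whose unique solutions contain $a$,
  respectively $b$, as a component. The series $a$, $b$ and
  $\phi=q^{-1}b(R/q)$ are holonomic, and all $b_n$ lie in $\Q(q)$.
\item We have $\nu(a_{i,j})\ge i+j$, so $a$ is the symbol of an element of
  $\widehat\A$.
\item These conditions are equivalent:
  \textup{(a)}~$\varepsilon(H_1)=\varepsilon(H_2)$;
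  \textup{(b)}~$b_n\to0$;
  \textup{(c)}~$\nu(b_n)\ge n+1$ for all~$n$;
  \textup{(d)}~$b\in q\Ups\Q[[q,R]]$, that is, $\phi\in\Q[[q,R]]$;
  \textup{(e)}~$b\in\Q[R][[q]]$.
  When they hold, $(a,b)$ is the unique pair in
  $\widehat\A\times\Q[R][[q]]$ with $S=(1-U)a+b(1-R)$.
\end{enumerate}
\end{maintheorem}

In~\S\ref{sec:certificates}, a comparison of dimensions replaces the
elimination over Ore skew fields used in~\cite{Bartholdi} to prove
holonomicity. The systems and the valuation estimate are Bartholdi's, and
are derived again there.

\section{The determinant}\label{sec:det}

\subsection{The recurrence}
Sort the admissible partitions by $\mu_1$ and
$(\tau',\beta')=(\tau_1,\beta_1)$. Deleting the parts $1$ and $2$, and
lowering all other parts by $2$, leaves an arbitrary admissible partition
with initial state $(\tau',\beta')$. Raising its parts again is the
substitution $v\mapsto qv$. Hence, with $d$ as in~\eqref{eq:d} and the sum
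running over all states,
\begin{equation}\label{eq:rec}
 F_{\tau,\beta}(v)=\sum_{(\tau',\beta')}\frac{1-v^{2d}}{1-v^2}\,
 (qv^2)^{\tau'+\beta'}F_{\tau',\beta'}(qv),\qquad F_{\tau,\beta}(0)=1.
\end{equation}
This system has only one solution in $\Z[[q,v]]$. Indeed, the difference $E$
of two solutions vanishes at $v=0$, so $E(q^nv)$ is divisible by $q^n$.
Iterating~\eqref{eq:rec}, whose coefficients are polynomials, shows that
$E(v)$ is divisible by $q^n$ for every $n$.

\begin{lemma}[Overlaps are minors]\label{lem:minor}
Let $[x,y]=[\tau,K-\beta]$ and $[x',y']=[\tau',K-\beta']$ be the intervals
of two states. Then
\[
 N_{xy'}N_{yx'}-N_{xx'}N_{yy'}=v^{\tau+\beta+\tau'+\beta'}(1-v^{2d}).
\]
\end{lemma}
\begin{proof}
By symmetry assume $x\le x'$. If $y\le x'$, then $d=0$, and both products
equal $v^{2K+x+y-x'-y'}$. Otherwise $d=\min(y,y')-x'$, and
\[
 |x-y'|+|y-x'|=(y-x)+(y'-x')=|x-x'|+|y-y'|+2d.
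\]
Finally, $2K-(y-x)-(y'-x')=\tau+\beta+\tau'+\beta'$.
\end{proof}

\subsection{One endpoint}
\begin{lemma}\label{lem:one}
For $0\le x\le K$, we have
$(1-v^2)P_x(v)=\sum_{y=0}^KN_{xy}P_{K-y}(qv)$.
\end{lemma}
\begin{proof}
We compute in $\Q((q))((v))$. For an indeterminate $\xi$, summing the
geometric progressions over $y\le x$ and over $y>x$ gives
\[
 \sum_{y=0}^Kv^{-|x-y|}\xi^y
 =\frac{v^{-x}-v\xi^{x+1}}{1-v\xi}+\frac{v^{x-K}\xi^K-\xi^x}{1-v/\xi}.
\]
Clearing denominators yields the identity of Laurent polynomials
\begin{equation}\label{eq:geom}
 (1-v\xi)(1-v/\xi)\sum_{y=0}^Kv^{-|x-y|}\xi^y
 =(v^2-1)\xi^x+v^{-x}(1-v/\xi)+v^{x-K}\xi^K(1-v\xi).
\end{equation}
Put $\xi_j=vq^j$ and $t_j=(1-v/\xi_j)c_j(v)=(1-q^{-j})c_j(v)$, so that
$t_0=0$. From~\eqref{eq:P} we read off
\[
 \frac{c_{j+1}(v)}{c_j(v)}=\frac{q^{j+1}\xi_j^K(1-v\xi_j)}{1-q^{j+1}},
 \qquad
 \frac{c_j(qv)}{c_j(v)}=q^{Kj}(1-v\xi_j)(1-v\xi_{j+1}),
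\]
and therefore
\begin{equation}\label{eq:ratios}
 t_{j+1}=-\xi_j^K(1-v\xi_j)c_j(v),\qquad
 (1-v\xi_{j+1})t_{j+1}=-v^Kc_j(qv).
\end{equation}
In~\eqref{eq:geom}, replace $\xi,x,y$ by $\xi_j,x_j,y_j$, and multiply by
$c_j(v)$. Since $|x_j-y_j|=|x-y|$ and $x_j-K=-x_{j+1}$, the first relation
in~\eqref{eq:ratios} gives
\[
 (1-v\xi_j)t_j\sum_{y=0}^Kv^{-|x-y|}\xi_j^{y_j}
 =(v^2-1)c_j(v)\xi_j^{x_j}+v^{-x_j}t_j-v^{-x_{j+1}}t_{j+1}.
\]
Sum over $j\ge0$. As $t_0=0$ and $t_j\to0$ $v$-adically, the right side sums
to $(v^2-1)P_x(v)$. On the left, the term of index $0$ vanishes. By the
second relation in~\eqref{eq:ratios}, the term of index $j+1$ is
$-\sum_yN_{xy}\,c_j(qv)\,(qv\cdot q^j)^{(K-y)_j}$. So the left side sums to
$-\sum_yN_{xy}P_{K-y}(qv)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Put $\Delta_{xy}=P_xP_{K-y}-P_{K-x}P_y$, so that $\Delta_{yx}=-\Delta_{xy}$.
Apply Lemma~\ref{lem:one} to each of the four factors, using
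$N_{K-x,K-y}=N_{xy}$:
\begin{align*}
 (1-v^2)^2\Delta_{xy}(v)
 &=-\sum_{x',y'}N_{xx'}N_{yy'}\,\Delta_{x'y'}(qv)\\
 &=\sum_{x'<y'}(N_{xy'}N_{yx'}-N_{xx'}N_{yy'})\,\Delta_{x'y'}(qv).
\end{align*}
Take $[x,y]=[\tau,K-\beta]$, insert Lemma~\ref{lem:minor}, and multiply by
$v^{-\tau-\beta}(q^2v^2;q^2)_\infty/(1-v^2)$. The result says that
\[
 G_{\tau,\beta}(v)=(v^2;q^2)_\infty\,v^{-\tau-\beta}\Delta_{\tau,K-\beta}(v),
\]
the right side of Theorem~\ref{thm:A}, satisfies the recurrence
in~\eqref{eq:rec}.

The terms $j\ge1$ of~\eqref{eq:P} are divisible by $v^K$. Thus $v^{-x}P_x$
lies in $\Z[[q,v]]$, and equals $1$ at $v=0$ when $x<K$. Since
$\tau+\beta<K$, the series $v^{-\tau-\beta}P_\tau P_\beta$ equals $1$ at
$v=0$, while $v^{-\tau-\beta}P_{K-\tau}P_{K-\beta}$ is divisible by $v^2$.
So $G_{\tau,\beta}\in\Z[[q,v]]$ and $G_{\tau,\beta}(0)=1$. By uniqueness,
$G_{\tau,\beta}=F_{\tau,\beta}$.\qed

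\section{Partition identities}\label{sec:identities}
We prove Theorem~\ref{thm:B}. Put $L=K+1=M/2$ and
$(\tau,\beta)=(k_2,k_0)$, and set $v=q^{1/2}$, which is a continuous
homomorphism $\Z[[q,v]]\to\Z[[q^{1/2}]]$. Every denominator
in~\eqref{eq:P} becomes $(q;q)_\infty$, and
\[
 (q;q)_\infty\,c_j(v)(vq^j)^x=e_x(j),\qquad\text{where }
 e_x(j)=q^{(Lj^2+(2x+1)j+x)/2}\quad(j\in\Z).
\]
Expanding the exponent shows that $e_{K-x}(j)=e_x(-1-j)$. The odd terms
of~\eqref{eq:P} thus supply the negative even indices, and
\[
 (q;q)_\infty P_x=\sum_{j\in2\Z}e_x(j),\qquad
 (q;q)_\infty P_{K-x}=\sum_{j\in2\Z+1}e_x(j).
\]
Since $(q;q^2)_\infty=(q;q)_\infty/(q^2;q^2)_\infty$, Theorem~\ref{thm:A}
now reads
\begin{align*}
 (q;q)_\infty(q^2;q^2)_\infty\,\Pi_{k_0,k_1,k_2}(q)
 &=\sum_{i\equiv j\ (\mathrm{mod}\ 2)}(-1)^i
   q^{(L(i^2+j^2)+(2\tau+1)i+(2\beta+1)j)/2}\\
 &=\sum_{m\in\Z}(-1)^mq^{Lm^2+(\tau+\beta+1)m}
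   \sum_{n\in\Z}(-1)^nq^{Ln^2+(\tau-\beta)n},
\end{align*}
by the substitution $i=m+n$, $j=m-n$. Jacobi's triple
product~\cite[Theorem~2.8]{Andrews} states that
\[
 \sum_{m\in\Z}(-1)^mq^{Lm^2+cm}=(q^{L-c},q^{L+c},q^{2L};q^{2L})_\infty
 \qquad(|c|<L).
\]
As $L-(\tau+\beta+1)=k_1+1$, $L+\tau-\beta=k_1+2k_2+2$ and
$L-\tau+\beta=k_1+2k_0+2$, this proves~\eqref{eq:product}.

Let $k=2$. The denominator of~\eqref{eq:product} gives one colour to each
odd residue modulo~$8$ and two colours to each even residue. The numerator
removes both colours of $0$, and one colour for each entry of the list
$\pm(k_1+1)$, $\pm(k_1+2k_2+2)$. For the four rows of the table, these lists
are
\[
 (1,7,2,6),\qquad(2,6,3,5),\qquad(1,7,4,4),\qquad(3,5,4,4),
\]
and the colours that remain are those stated.\qed

\section{Holonomic certificates}\label{sec:certificates}
We prove Theorem~\ref{thm:C}. Let $UA+RB$ be the transition matrix of the
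disjoint union of the two automata. Let $\iota$ be its initial row, and
$\eta$ its final column, negated on the second automaton. Let $W(x,R)$ be
the symbol of $\sum_{n\ge0}q^n(UA+RB)^n$. Accepted words begin with $R$ and
end with $U$, and $R\,U^iR^j\,U=q^{i+j+1}U^{i+1}R^{j+1}$. Hence
\begin{equation}\label{eq:D}
 D=qxR\;\iota BWA\eta.
\end{equation}

\subsection{The systems}
Right multiplication by $U^iR^j$ acts on symbols as $x^iR^j\Ups^i$. A
normalized realization therefore becomes $\mathsf L_xm_x=f_x$,
$D=\mathsf e_xm_x$, where $m_x$ and $f_x$ are the columns of symbols of $w$
and $r$, and $\mathsf L_x$, $\mathsf e_x$ are the operators given by
$\mathsf Q^{\top}$ and $e^{\top}$. A subscript $1$ means $x=1$. The two
systems are
\[
 \begin{cases}\mathsf L_xm_x=f_x,\quad \mathsf L_1m_1=f_1,\\
 (1-x)a=\mathsf e_xm_x-\mathsf e_1m_1,\end{cases}
 \qquad\qquad
 \begin{cases}\mathsf L_1m_1=f_1,\\(1-R)b=\mathsf e_1m_1.\end{cases}
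\]
Each coefficient of $m_x$ or $m_1$ is determined from those of lower degree
by inverting a matrix over $\Q(q)$ that is congruent to $\I$ modulo~$q$. So
the power series solutions are unique, and have coefficients in $\Q(q)$.

\subsection{Holonomicity}
Splitting off the last letter of a word, or the first, gives
\[
 W(\I-qRB)=\I+qx(\Ups W)A,\qquad(\I-qxA)W=\I+qRB(\Xi W).
\]
Let $V$ be the $\Q(q,x,R)$-span of $1$ and the entries of $W$, in the
fraction field of $\Q((q))[[x,R]]$. The matrices $\I-qRB$ and $\I-qxA$ are
invertible over $\Q(q,x,R)$, so $V\subseteq\Ups V$ and $V\subseteq\Xi V$.
Now $\Ups$ and $\Xi$ are field automorphisms preserving $\Q(q,x,R)$, so the
three spaces have the same finite dimension. Hence $V=\Ups V=\Xi V$.

In the same way, the first equation at $x=1$ gives $V_1=\Ups V_1$ for the
$\Q(q,R)$-span $V_1$ of $1$ and the entries of $W(1,R)$; and $\Xi$ fixes
$V_1$ pointwise. By~\eqref{eq:D}, the series $b$ and $\phi$ lie in $V_1$,
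and $a$ lies in $V+\Q(q,x,R)V_1$. All three are therefore holonomic, which
completes~(1).

\subsection{Convergence}
By~\eqref{eq:D}, the coefficients of $D$ satisfy $D_{0,j}=0$ and
$\nu(D_{i,j})\ge i+j-1$. Since
\[
 a_{i,j}=-\sum_{t>i}D_{t,j},\qquad
 \varepsilon(S)-b_n=\sum_{i\ge1,\ j>n}D_{i,j},
\]
we obtain~(2), and $b_n\equiv\varepsilon(S)\pmod{q^{n+1}}$. This congruence
gives (a)$\Rightarrow$(c)$\Rightarrow$(b)$\Rightarrow$(a). Condition~(d)
restates~(c), and (e) restates~(b) because all $b_n$ lie in $\Q[[q]]$.
Finally, for $a'\in\widehat\A$ and $b'\in\Q[R][[q]]$, the symbol of
$(1-U)a'+b'(1-R)$ is $(1-x)a'+(1-R)b'$. It equals $D$ exactly when $b'=b$
and $a'=a$, as one sees by first setting $x=1$.\qed

\begin{thebibliography}{99}
\bibitem{Andrews} G.~E. Andrews, \emph{The Theory of Partitions},
Addison-Wesley, 1976.
\bibitem{Bartholdi} L.~Bartholdi, \emph{Automatic partition identities},
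arXiv:2611.04020.
\bibitem{Ding} X.~Ding, \emph{Hall--Littlewood functions for CMPP
partitions}, arXiv:2612.04804.
\bibitem{DingSun} X.~Ding and L.~H. Sun, \emph{A $B_2$ Bailey lemma and
expansions for $D_3^{(2)}$ CMPP partitions}, arXiv:2612.12391.
\bibitem{GK} F.~R. Gantmacher and M.~G. Krein, \emph{Oscillation Matrices and
Kernels and Small Vibrations of Mechanical Systems}, AMS Chelsea, 2002.
\bibitem{JMS} N.~Jing, K.~C. Misra and C.~D. Savage, \emph{On multi-color
partitions and the generalized Rogers--Ramanujan identities}, Commun.
Contemp. Math. \textbf{3} (2001), 533--548.
\bibitem{KMS} M.~Kac, W.~L. Murdock and G.~Szeg\H o, \emph{On the
eigen-values of certain Hermitian forms}, J. Rational Mech. Anal.
\textbf{2} (1953), 767--800.
\bibitem{KRTW} S.~Kanade, M.~C. Russell, S.~Tsuchioka and S.~O. Warnaar,
\emph{Remarks on the conjectures of Capparelli, Meurman, Primc and Primc},
arXiv:2404.03851.
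\bibitem{Primc} M.~Primc, \emph{New partition identities for odd $w$ odd},
Rad Hrvat. Akad. Znan. Umjet. Mat. Znan. \textbf{28} (2024), 49--56.
\bibitem{RR} L.~J. Rogers and S.~Ramanujan, \emph{Proof of certain identities
in combinatory analysis}, Proc. Cambridge Philos. Soc. \textbf{19} (1919),
211--216.
\bibitem{Selberg} A.~Selberg, \emph{\"Uber einige arithmetische
Identit\"aten}, Avh. Norske Vid.-Akad. Oslo I (1936), no.~8.
\bibitem{Yao} O.~X.~M. Yao, \emph{Proofs of eight conjectures of CMPP and
KRTW on coloured partitions}, arXiv:2612.01028.
\end{thebibliography}
\end{document}
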